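\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Minimal log discrepancies in low complexity]
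{Minimal log discrepancies in complexity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shokurov's ACC conjecture for minimal log discrepancies, in every
dimension, for log canonical pairs on which a connected reductive group acts
with complexity at most one. This includes all spherical varieties and all
torus actions of complexity one. For klt pairs in this class we also prove
Shokurov's index conjecture: the minimal log discrepancy bounds the Cartier
index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
All varieties are defined over $\C$. A \emph{pair} $(X,\Delta)$ consists of a
normal variety and an effective $\R$-divisor such that $K_X+\Delta$ is
$\R$-Cartier. Each prime divisor $E$ over $X$ has a log discrepancy $A(E)$. The
pair is log canonical (lc) if all these numbers are non-negative, and klt if
they are all positive. The \emph{minimal log discrepancy} of an lc pair along a
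closed subvariety $Z\subsetneq X$ is
\[
\mld_Z(X,\Delta):=\min\{A(E)\mid E \text{ has center } Z\}.
\]
Shokurov's ACC conjecture \cite[Problem 5]{Sho88} says that these numbers
satisfy the ascending chain condition when the dimension is fixed and the
coefficients of $\Delta$ lie in a set with the descending chain condition (DCC).
Together with lower semicontinuity, recently proved by Landi \cite{Lan26}, it
implies termination of flips \cite{Sho04}. A second conjecture of Shokurov says
that the minimal log discrepancy bounds the Cartier index of $K_X$,
cf.\ \cite{Amb09,NS26}.

\subsection{}
Let $G$ be a connected reductive group with Borel subgroup $B$. The
\emph{complexity} of a $G$-variety is the codimension of a general $B$-orbit.
Thus the normal varieties of complexity zero are the spherical ones. By a
\emph{$G$-pair} we mean a pair with a $G$-action on $X$ that preserves $\Delta$.
We settle both conjectures for $G$-pairs of complexity at most one, the second
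under a klt hypothesis which cannot be dropped.

\begin{theorem}\label{thm:acc}
Fix $n$ and a DCC set $I\subseteq[0,1]$. Let $G$ run through all connected
reductive groups, $(X,\Delta)$ through all $n$-dimensional lc $G$-pairs of
complexity at most one with coefficients in $I$, and $x$ through the closed
points of $X$. Then the set of numbers $\mld_x(X,\Delta)$ satisfies the
ascending chain condition.
\end{theorem}

\begin{theorem}\label{thm:index}
Fix $n$, a DCC set $I\subseteq[0,1]\cap\Q$, and $a\in\R$. There is an integer
$N>0$ with the following property. If $(X,\Delta)$ and $x$ are as in
Theorem~\ref{thm:acc}, the pair is klt, and $\mld_x(X,\Delta)=a$, then
$N(K_X+\Delta)$ is Cartier at $x$.
\end{theorem}

The variety $X$ need not be $\Q$-factorial or rational, and $x$ need not be a
fixed point. For a general closed point $x$ of a subvariety $Z$ one has
\begin{equation}\label{eq:generic}
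\mld_x(X,\Delta)=\mld_Z(X,\Delta)+\dim Z
\end{equation}
by \cite[Section 2]{Amb99}. Hence both theorems hold at non-closed points as
well. We do not treat higher complexity or non-invariant boundaries.

\subsection{}
The ACC conjecture is known for surfaces \cite{Ale93} and for smooth threefolds
\cite{Kaw23}. In arbitrary dimension it is known for toric pairs
\cite{Bor97,Amb06}, for exceptional singularities \cite{HLS19}, and for quotient
singularities without boundary \cite{NS22}. The index conjecture holds for toric
pairs with standard coefficients \cite{Amb09} and for quotient singularities
\cite{NS25}. Nakamura and Shibata disproved it for lc singularities \cite{NS26},
and their example has complexity one, see (\ref{sub:counter}). For torus actions
of complexity one, Meier \cite{Mei25} proved $\mld_x(X)\le\dim X$. As far as we
know, Theorems~\ref{thm:acc} and~\ref{thm:index} are new both for spherical
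varieties and for torus actions of complexity one.

Our final step is a compactness argument for closed subgroups of a real torus.
It goes back to Lawrence \cite{Law91} and was applied to toric singularities by
Borisov and Ambro \cite{Bor99,Amb06}. In the toric case every lattice point of a
cone is a valuation. In our case a lattice point must meet two further
conditions: it must lie over a single point of a curve, and it must belong to
the valuation cone. Both conditions vary with $X$ in an unbounded way, and most
of the paper is devoted to controlling them simultaneously.

\subsection{}
Section~\ref{sec:review} recalls invariant valuations in complexity one. In
Section~\ref{sec:walls} we bound the values which the walls of the valuation
cones take on $B$-stable divisors. Section~\ref{sec:discr} gives the same kind
of bound for the log discrepancy. In Section~\ref{sec:frames} we express a
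minimizing valuation in boundedly many coordinates. The two theorems are proved
in Section~\ref{sec:proofs}, and Section~\ref{sec:examples} contains examples.

\section{Varieties of complexity one}\label{sec:review}

In Sections~\ref{sec:review}--\ref{sec:frames}, $X$ is a normal \emph{affine}
$G$-variety of dimension $n$ and complexity \emph{exactly one}. We reduce to
this case in (\ref{sub:reduction}). After passing to a finite cover, we assume
that $G$ is the product of a torus and a simply connected semisimple group.
Every line bundle on a normal $G$-variety then has a $G$-linearization, unique
up to a character \cite{KKLV89}.

\subsection{Eigenfunctions and $B$-divisors}
Write $B=TU$, $R=\C[X]$ and $K=\C(X)$. Then $K^B=\C(C)$ for a smooth projective
curve $C$, whose genus we call $g$. Let $K^{(B)}$ be the multiplicative group of
$B$-eigenfunctions and $\Lambda\cong\Z^r$ the lattice of their weights. Choose
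$f_1,\dots,f_r\in K^{(B)}$ whose weights form a basis of $\Lambda$. Each element
of $K^{(B)}$ is a function on $C$ times a Laurent monomial in the $f_i$. It is
also a quotient of two elements of $R^{(B)}:=R\cap K^{(B)}$. Moreover,
$K^U=\Quot R^U=\C(C)(f_1,\dots,f_r)$.

\begin{definition}
Let $\cN$ be the real vector space of homomorphisms $\nu:K^{(B)}\to\R$ whose
restriction to $\C(C)^*$ is a finite sum $\sum_{y\in C}h_y(\nu)\ord_y$. We call
$\nu$ \emph{integral} if it takes values in $\Z$. For $y\in C$, let $\cE_y$
consist of the $\Q$-valued $\nu\in\cN$ with $h_y(\nu)\ge0$ and $h_z(\nu)=0$ for
all $z\ne y$. Put $\cE:=\bigcup_y\cE_y$.
\end{definition}

By weak approximation the $h_y(\nu)$ are unique, and they are integers if $\nu$
is integral. Each $\cE_y$ is a half-space in a $\Q$-vector space of dimension
$r+1$. These half-spaces share the boundary $\Lambda_\Q^*$.

A \emph{$B$-divisor} is a $B$-stable prime divisor $D\subset X$. It gives an
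integral element $\rho_D:=\ord_D|_{K^{(B)}}$ of $\cE$. If
$l_D:=h_y(\rho_D)>0$, we say that $D$ is \emph{vertical} and lies \emph{over
$y$} with \emph{multiplicity} $l_D$. If there is no such $y$, then $D$ is
\emph{horizontal}. By Rosenlicht's theorem, a dense open subset of $X$ maps
smoothly to $C$ with $B$-orbits as fibers. Hence there are only finitely many
horizontal divisors, and over almost every $y$ there is exactly one $B$-divisor,
which has multiplicity one.

Fix a non-constant $t\in\C(C)$ and a local parameter $t_y\in\C(C)$ at each
$y\in C$. We define a linear form on $\cN$ by
\[
\kappa(\nu):=\sum_{y\in C}h_y(\nu)\,(1+\ord_y dt).
\]
For $\nu\in\cE_y$ this means $\kappa(\nu)=\nu(dt/d\log t_y)$.

\subsection{Invariant valuations}\label{sub:val}
Let $\cV$ be the set of $G$-invariant $\Q$-valued valuations of $K/\C$. We use
the following results of Luna--Vust and Knop, see \cite{Kno93} and
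\cite[Sections 16 and 19--22]{Tim11}. Here $\langle Gf\rangle$ is the $G$-module
generated by $f$.

\begin{theorem}\label{thm:knop}
{\rm 1)} Each non-zero $v\in\cV$ is a positive multiple of $\ord_E$ for a
$G$-stable prime divisor $E$ on a normal $G$-model of $K$. Restriction to
$K^{(B)}$ identifies $\cV$ with a subset of $\cE$.

{\rm 2)} An element $\nu\in\cE$ lies in $\cV$ if and only if
$\nu(f'')\ge\nu(f)+\nu(f')$ whenever $f,f',f''\in R^{(B)}$ and
$f''\in\langle Gf\rangle\langle Gf'\rangle$.

{\rm 3)} Each $\cV_y:=\cV\cap\cE_y$ is a cone of dimension $r+1$ defined by
linearly independent linear inequalities.
\end{theorem}

In 2), the valuation is recovered from the filtration of $R$ by the submodules
$\sum_{\nu(f)\ge b}\langle Gf\rangle$. The condition makes this filtration
multiplicative, and the associated graded ring is a domain because its ring of
$U$-invariants is one. In particular, $v\in\cV$ is $\Z$-valued on $K^*$ as soon
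as it is integral. If $v\ge0$ on $R^{(B)}$, then $v$ has a center on $X$. The
ideal of this center is spanned by the modules $\langle Gf\rangle$ with
$f\in R^{(B)}$ and $v(f)>0$.

\subsubsection{Torus actions}
If $G=T$, then $\cV=\cE$. A reader who is only interested in this case can skip
the next section and take the sets $\cW_y$ defined there to be empty.

\section{The walls of the valuation cones}\label{sec:walls}

\subsection{Tails}
For a $B$-divisor $D$, linearize $\cO(D)$ on the smooth locus of $X$. The
canonical section $s_D$ is a $B$-eigenvector of some weight $\lambda_D$, and it
generates a simple module $V_D$. Put $W_D:=V_D/s_D\subset K$. For an effective
$B$-stable divisor $F=D_1+\dots+D_m$, put $s_F:=\prod s_{D_i}$ and
$W_F:=W_{D_1}\cdots W_{D_m}$. Since linearizations are unique up to characters,
any section $s$ of a linearized line bundle with divisor $F$ satisfies
\begin{equation}\label{eq:W}
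\langle Gs\rangle\subseteq s\cdot W_F .
\end{equation}

\begin{definition}
A \emph{tail} is a $B$-eigenfunction $\tau$ contained in some $W_F$. It is
\emph{elementary} if one can take $F=D_1+D_2$ with $B$-divisors $D_1,D_2$, which
may coincide.
\end{definition}

The weight of a tail is $-\sigma$ for a sum $\sigma$ of simple roots. An
elementary tail satisfies $\divv\tau\ge-D_1-D_2$. The next proof uses Kostant's
argument for the quadratic relations among highest weight vectors,
cf.\ \cite{Bri85}.

\begin{lemma}\label{lem:tails}
An element $\nu\in\cE$ lies in $\cV$ if and only if $\nu(\tau)\ge0$ for all
elementary tails $\tau$. The weights of the elementary tails form a finite set.
\end{lemma}

\begin{proof}
Let $v\in\cV$. The map $\gamma\mapsto v(\gamma s_D/s_D)$ is a homomorphism
$G\to\Q$. It takes finitely many values since $\dim W_D<\infty$, so it is zero.
Hence $v\ge0$ on all $W_F$.

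For the converse, we show by induction on the height of $\sigma$ that a tail
$\tau\in W_F$ of weight $-\sigma$ is a linear combination of products of
elementary tails, each product having weight $-\sigma$. If $\sigma=0$, then
$\tau$ is constant. Otherwise $\tau s_F$ lies in the image of the complement $M$
of the Cartan component in $\bigotimes V_{D_i}$. Let $\Omega_{ij}$ be the mixed
Casimir operator on the factors $i$ and $j$. The operator
\[
\sum_{i<j}\big((\lambda_{D_i},\lambda_{D_j})-\Omega_{ij}\big)
\]
vanishes on the Cartan component and is invertible on $M$. Its $(i,j)$-summand
vanishes on the Cartan component of $V_{D_i}\otimes V_{D_j}$. Hence $M$ lies in
the sum of the modules $M'\otimes\bigotimes_{k\ne i,j}V_{D_k}$, where $M'$ runs
through the other simple submodules of $V_{D_i}\otimes V_{D_j}$.

If the image of $M'$ is non-zero, it is generated by $\tau's_{D_i}s_{D_j}$ for an
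elementary tail $\tau'$ of non-zero weight. By \eqref{eq:W} and complete
reducibility, $\tau$ is a sum of products $\tau'\tau''$ of weight $-\sigma$ with
tails $\tau''\in W_{F+\divv\tau'}$. The induction hypothesis applies to $\tau''$.

Each $\nu\in\cE$ satisfies the ultrametric inequality on eigenfunctions of a
fixed weight. So if $\nu\ge0$ on elementary tails, then $\nu\ge0$ on all tails.
In Theorem~\ref{thm:knop}, 2) the quotient $f''/(ff')$ is a tail by
\eqref{eq:W}. Thus $\nu\in\cV$.

Finally, write $t=f/f'$ with $f,f'\in R^{(B)}$ of weight $\lambda$. Every
vertical $D$ is a component of the divisor of a linear combination of $f$ and
$f'$, so $\lambda-\lambda_D$ is dominant. Hence there are only finitely many
$\lambda_D$ modulo characters of $G$. This gives the last claim.
\end{proof}

\subsection{Roots that move the curve}
For a simple root $\alpha$, let $e_{\pm\alpha}$ be root vectors belonging to an
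$\mathfrak{sl}_2$-triple. They act on $K$ as derivations. Let $P_\alpha\supset B$
be the corresponding minimal parabolic subgroup. We call $\alpha$ \emph{moving}
if $e_{-\alpha}t\ne0$; this does not depend on $t$. Then $e_{-\alpha}t$ is a
$B$-eigenfunction of weight $-\alpha$, and we put
\[
\Sigma_\alpha(\nu):=\kappa(\nu)-\nu(e_{-\alpha}t).
\]
For $\nu\in\cE_y$ this equals $-\nu(e_{-\alpha}t_y/t_y)$.

\begin{lemma}\label{lem:moving}
Let $\alpha$ be moving. Then $\Sigma_\alpha\le0$ on $\cV$, and
$\Sigma_\alpha(\rho_D)\le1$ for every $B$-divisor $D$. Over each $y\in C$ there
is a $D$ with $\Sigma_\alpha(\rho_D)=1$.
\end{lemma}

\begin{proof}
A logarithmic derivative has at most a simple pole along a prime divisor, and it
has no pole if the vector field is tangent to the divisor. This gives both
inequalities.

Choose a non-constant $\phi\in\C(C)$ whose only pole is $y$. Suppose that all
$B$-divisors over $y$ are $P_\alpha$-stable. Then $\phi$ is a $B$-invariant
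regular function on a $P_\alpha$-stable open set. It is therefore
$P_\alpha$-invariant, although $\alpha$ is moving. So $e_{-\alpha}$ is not
tangent to some $D$ over $y$, and $e_{-\alpha}t_y/t_y$ has a pole along this $D$.
\end{proof}

\subsection{Bounding the walls}
An arbitrary elementary tail may have poles along vertical divisors. We now show
that such tails are not needed once the forms $\Sigma_\alpha$ are used.

\begin{proposition}\label{prop:walls}
For every $y\in C$ there is a set $\cW_y$ of at most $r$ linear forms
$\Sigma(\nu)=c\,\kappa(\nu)-\nu(f)$ on $\cN$, with $c\in\{0,1\}$ and
$f\in K^{(B)}$, such that:

{\rm 1)} Each $\Sigma\in\cW_y$ is non-positive on all of $\cV$, and
\[
\cV_y=\{\nu\in\cE_y\mid\Sigma(\nu)\le0\text{ for all }\Sigma\in\cW_y\}.
\]

{\rm 2)} One has $\Sigma(\rho_D)\le c$ for every vertical $D$, and
$\Sigma(\rho_D)\le2$ for every horizontal $D$.
\end{proposition}

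\begin{proof}
On $\cE_y$, the linear forms given by two tails of the same weight differ by an
integral multiple of $h_y$. Since $\cV_y$ contains a point with $h_y>0$, one
elementary tail of each weight gives the strongest inequality. By
Lemma~\ref{lem:tails}, finitely many elementary tails cut out $\cV_y$ in
$\cE_y$. The cone $\cV\cap\Lambda^*_\Q$ contains the image of the antidominant
chamber, so it is a facet of $\cV_y$. Now Theorem~\ref{thm:knop}, 3) shows that
the other facets are given by elementary tails $\tau_1,\dots,\tau_m$ whose
weights $-\sigma_1,\dots,-\sigma_m$ are linearly independent. In particular
$m\le r$. We attach one form to each $\tau=\tau_j$.

\smallskip
\emph{Case 1: $\sigma_j=k\alpha$ for a moving root $\alpha$.}
Here $\tau$ is a linear combination of the functions
$(e_{-\alpha}^is_{D_1}/s_{D_1})(e_{-\alpha}^{k-i}s_{D_2}/s_{D_2})$. Hence its
poles have order at most $k$. The linear form
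$\nu\mapsto k\Sigma_\alpha(\nu)+\nu(\tau)$ vanishes on $\Lambda_\Q^*$. It is
non-negative at $\rho_D$ for the divisor $D$ over $y$ provided by
Lemma~\ref{lem:moving}. So it is non-negative on $\cE_y$. Thus
$\Sigma_\alpha(\nu)\le0$ implies $\nu(\tau)\ge0$ there, and we put
$\Sigma_\alpha$ into $\cW_y$.

\smallskip
\emph{Case 2: $\sigma_j$ is not a multiple of a moving root.}
We put the form $\nu\mapsto-\nu(\tau)$ into $\cW_y$. Since
$\divv\tau\ge-D_1-D_2$, it remains to show that $\ord_D\tau\ge0$ if $D=D_1$ is
vertical, say over $z$ and of multiplicity $l$.

Choose $v_0\in\Lambda^*_\Q$ with $\langle v_0,\sigma_j\rangle=0$ and
$\langle v_0,\sigma_i\rangle<0$ for $i\ne j$. Then $v_0\in\cV$. By
Lemma~\ref{lem:moving}, a moving root $\alpha$ is non-positive on
$\cV\cap\Lambda_\Q^*$, so it is a non-negative combination of the $\sigma_i$.
Therefore $\langle v_0,\alpha\rangle<0$.

Consider the $G$-algebra
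\[
\widetilde R:=\bigoplus_{F\in\Z D_1+\Z D_2}
\{f\in K\mid \divv f+F\ge0\}\cdot s_F,
\]
where $s_F$ now denotes a Laurent monomial in $s_{D_1},s_{D_2}$. Extend $v_0$
degree by degree via $v_0(fs_F):=v_0(f)$. This valuation is $G$-invariant by the
first paragraph of the proof of Lemma~\ref{lem:tails}. Its associated graded
ring $R'$ is a domain with a rational $G$-action. As $v_0$ lies in
$\Lambda_\Q^*$, it comes from a grading of $\widetilde R^U$. Hence
$R'^U=\widetilde R^U$. We note three properties of $R'$.

(a) The relation $\tau s_{D_1}s_{D_2}\in V_{D_1}V_{D_2}$ remains true in $R'$.
Indeed, $v_0$ vanishes on $\tau$ and on all non-zero elements of the $V_{D_i}$.

(b) The function $t_z$ is $G$-invariant in $\Quot R'$. Indeed, write $t_z=f/f'$
with $f,f'\in R^{(B)}$. For each simple root $\alpha$, the element
$f'e_{-\alpha}f-fe_{-\alpha}f'=f'^2e_{-\alpha}t_z$ of $R$ is zero or has value
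greater than $v_0(ff')$. So the same expression computed in $R'$ vanishes.

(c) The element $s:=s_D$ is prime in $R'^U$, since it generates the ideal of
sections that vanish along $D$. We can write $t_z=s^lu/u'$ with $u,u'$ in the
multiplicative set $S:=R'^U\setminus sR'^U$.

If $sb\in R'^U$ with $b\in R'$, then $b\in R'^U$. So $s$ is not a unit of
$S^{-1}R'$. By Chevalley's extension theorem there is a valuation $w$ of
$\Quot R'$, of arbitrary rank, with $w\ge0$ on $S^{-1}R'$ and $w(s)>0$. By (b),
\[
(\gamma s)^l\,(\gamma u)\,u'=s^l\,u\,(\gamma u')\qquad\text{for all }\gamma\in G.
\]
The condition $w(\gamma u)>0$ is Zariski closed in $\gamma$ and fails for
$\gamma=1$. Hence $w(\gamma s)\ge w(s)$ for general $\gamma$, and so $w\ge w(s)$
on $V_D$. If $D_2\ne D$, then $w\ge0=w(s_{D_2})$ on $V_{D_2}$. In either case,
(a) yields $w(\tau)\ge0$. Since $w(\tau)=\ord_D(\tau)\,w(s)$, we are done.
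\end{proof}

\section{Log discrepancies}\label{sec:discr}

\subsection{A volume form}
Canonical divisors are known explicitly for spherical varieties \cite{Bri97} and
for torus actions \cite{PS11}. We only need the following estimate, but we need
it for all actions of complexity one.

\begin{proposition}\label{prop:omega}
There is a rational $n$-form $\omega\neq0$ on $X$, which is a $B$-eigenvector,
such that:

{\rm 1)} $1+\ord_E\omega=\kappa(\ord_E)$ for every $G$-stable prime divisor $E$
on a normal $G$-model of $K$.

{\rm 2)} The integers $b_D:=\kappa(\rho_D)-\ord_D\omega$ satisfy $b_D\le n$ for
all $B$-divisors $D$, and $b_D\le1$ for the vertical ones.
\end{proposition}

\begin{proof}
We use Knop's form of the local structure theorem \cite[Section 2]{Kno94}. Let
$P=P_uL$ be the common stabilizer of all lines $\C f$ with $f\in R^{(B)}$.
Choose $f_0\in R^{(B)}$, of weight $\chi$, whose line has stabilizer exactly $P$.
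Every highest weight of the $L$-module $R^{P_u}$ is a character of $L$. Hence
$R^{P_u}=R^U$ and $K^{P_u}=K^U$. The rational map
\[
X\dashrightarrow\mathfrak g^*,\qquad x\mapsto\big(\xi\mapsto(\xi f_0/f_0)(x)\big)
\]
is $P$-equivariant. It takes values in the affine space $\chi+\mathfrak p^\perp$,
on which $P_u$ acts simply transitively. Let $z_i=\xi_if_0/f_0$, for
$1\le i\le d:=\dim P_u$, be affine coordinates on this space. Then
$K=K^U(z_1,\dots,z_d)$ and $n=d+r+1$. Put
\[
\omega_0:=dt\wedge d\log f_1\wedge\dots\wedge d\log f_r,\qquad
\omega:=dz_1\wedge\dots\wedge dz_d\wedge\omega_0 .
\]
The group $B$ fixes $\omega_0$ and acts on the $z_i$ by affine transformations.
So $\omega$ is an eigenvector.

1) The $z_i$ are regular along $E$. Hence a $P$-stable open set meeting $E$ has
the form $P_u\times X'$ with $\C(X')=K^U$. In it, $E=P_u\times E'$ and
$\ord_E\omega=\ord_{E'}\omega_0$. Suppose that $\ord_E\in\cE_y$. The valuation
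$\ord_{E'}$ is $T$-invariant, hence monomial in $t_y,f_1,\dots,f_r$. So
$d\log t_y\wedge d\log f_1\wedge\dots\wedge d\log f_r$ has a simple pole along
$E'$, as on a toric variety. Multiplying by $dt/d\log t_y$ gives the claim.

2) A wedge product of logarithmic differentials has at most a simple pole along
$D$, and so has each $z_i$. Therefore
\begin{equation}\label{eq:omega0}
\ord_D\omega_0\ge\kappa(\rho_D)-1,\qquad \ord_D\omega\ge\kappa(\rho_D)-1-d .
\end{equation}
In particular $b_D\le n$. If $D$ is $G$-stable, then $b_D=1$ by 1).

Now let $D$ be vertical over $y$, of multiplicity $l$, and not $G$-stable. Then
some $e_{-\alpha}$ is not tangent to $D$. Hence $e_{-\alpha}^lt_y$ is a unit
along $D$. In particular, $\alpha$ is moving, so it lies in $\Lambda$ and is
orthogonal to the roots of $L$. For the parabolic subgroup $Q$ generated by $P$
and $P_\alpha$ we thus have $\mathfrak p_u=\C e_\alpha\oplus\mathfrak q_u$.

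The locus where $\mathfrak q_u\to T_xX$ fails to be injective is a proper closed
$Q$-stable subset of $X$. It cannot contain $D$, because $D$ is not $Q$-stable.
Moreover, $\mathfrak q_u$ kills the function $e_{-\alpha}^{l+1}t_y$, which is
regular along $D$, whereas
\[
e_\alpha\,e_{-\alpha}^{l+1}t_y=-l(l+1)\,e_{-\alpha}^lt_y
\]
is a unit along $D$. So a basis of $\mathfrak p_u$ gives vector fields that are
linearly independent at the general point of $D$. Contracting $\omega$ with them
does not change its order along $D$. The result is a non-zero constant multiple
of $\omega_0$, since $P_u$ acts simply transitively on $\chi+\mathfrak p^\perp$.
Now \eqref{eq:omega0} gives $b_D\le1$.
\end{proof}

\subsection{The discrepancy as a linear form}
From now on, let $(X,\Delta)$ be an lc $G$-pair with $\Delta=\sum\delta_DD$, and
let $Z\subsetneq X$ be a $G$-stable closed subvariety. Denote by $\cD_Z$ the set
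of $B$-divisors containing $Z$. An eigenfunction lies in $\cO_{X,Z}$ if and only
if it has no pole along any $D\in\cD_Z$.

Take $K_X=\divv\omega$. Then $K_X+\Delta$ is a real combination of $B$-stable
Cartier divisors $F$. Since $X$ is affine, the restriction of sections of
$\cO(F)$ to $Z$ is a non-zero map of $G$-modules. So some $B$-eigensection does
not vanish on $Z$. We obtain $f_\Delta\in K^{(B)}\otimes\R$ with
\[
\ord_Df_\Delta=\ord_D\omega+\delta_D\qquad\text{for all }D\in\cD_Z.
\]
Define $\psi(\nu):=\kappa(\nu)-\nu(f_\Delta)$ on $\cN$. Then
$\psi(\rho_D)=b_D-\delta_D$ for $D\in\cD_Z$. Proposition~\ref{prop:omega}, 1)
shows that
\begin{equation}\label{eq:A}
\psi(\ord_E)=A(E)
\end{equation}
whenever $\ord_E\in\cV$ has a center on $X$ that contains $Z$.

\begin{definition}
A linear form $\Sigma(\nu)=c\,\kappa(\nu)-\nu(f)$, with $c\in\{0,1\}$ and
$f\in K^{(B)}\otimes\R$, is \emph{admissible} if its \emph{defect}
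$d_\Sigma(D):=c-\Sigma(\rho_D)$ is non-negative for all vertical $D\in\cD_Z$.
\end{definition}

By Propositions~\ref{prop:walls} and~\ref{prop:omega}, the form $\psi$ and all
members of the sets $\cW_y$ are admissible.

\subsection{Centers of complete type}
We say that $Z$ is of \emph{complete type} if some member of $\cD_Z$ lies over
each point of $C$, and of \emph{affine type} otherwise.

Let $Z$ be of complete type and $Y\subset C$ finite. Suppose that we are given a
divisor $D_y\in\cD_Z$ of multiplicity one over each $y\notin Y$. Then
\begin{equation}\label{eq:star}
\rho_*:=\sum_{y\notin Y}\rho_{D_y}
\end{equation}
is a well-defined homomorphism $K^{(B)}\to\Z$. Principal divisors on $C$ have
degree zero. Hence $\rho_*\in\cN$, with $h_y(\rho_*)=-1$ for $y\in Y$ and
$h_y(\rho_*)=0$ otherwise. For an admissible form we have
$\ord_{D_y}f=c\ord_ydt+d_\Sigma(D_y)$. Summing over $y\notin Y$ gives
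\begin{equation}\label{eq:degree}
\Sigma(\rho_*)=-c\,(2g-2+|Y|)-\sum_{y\notin Y}d_\Sigma(D_y).
\end{equation}
For torus actions the next inequality is known, cf.\ \cite{LS13}.

\begin{lemma}\label{lem:platonic}
Let $Z$ be of complete type. Choose any $D_y\in\cD_Z$ over each $y\in C$, and
let $l_y$ be its multiplicity. Then
\[
\sum_{y\in C}(1-1/l_y)\le2-2g .
\]
If $(X,\Delta)$ is klt, the inequality is strict, and so $C=\PP^1$.
\end{lemma}

\begin{proof}
Let $\theta$ be the right side minus the left side, and assume $\theta\le0$. Put
$Y:=\{y\mid l_y>1\}$ and $w:=\rho_*+\sum_{y\in Y}\rho_{D_y}/l_y$. Then
$w\in\Lambda^*_\Q$. By \eqref{eq:degree} we have $\Sigma(w)\le c\,\theta\le0$ for
all admissible forms. Hence $w\in\cV$ by Proposition~\ref{prop:walls}. For
$f\in R^{(B)}$ we have $w(f)\ge0$, with $w(f)>0$ exactly if $f$ vanishes on some
$D_y$. So $w\ne0$, and its center contains $Z$. By \eqref{eq:A} we get
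$0\le\psi(w)\le\theta$, and $\psi(w)>0$ in the klt case.
\end{proof}

\section{Towards bounded coordinates}\label{sec:frames}

\subsection{The cone of the center}
Take a $G$-equivariant log resolution of the pair and of the ideal of $Z$. One
of its $G$-stable divisors $E$ has center $Z$ and computes $\mld_Z(X,\Delta)$.
Put $v:=\ord_E$ and choose $y_0$ with $v\in\cV_{y_0}$.

Choose a finite set $Y_1\ni y_0$ such that over each $y\notin Y_1$ there is a
single $B$-divisor $D_y$, it has multiplicity one, and all $f_i$ are units along
it. If $Z$ is of affine type, we also require $Y_1$ to contain a point
$y_\infty$ over which no member of $\cD_Z$ lies. Let $\cD_1$ be the finite set
of those $D\in\cD_Z$ which are horizontal or lie over $Y_1$. Put
$\rho_*^1:=\sum_{y\notin Y_1}\rho_{D_y}$. Let $\cC\subset\cN$ be the cone
generated by the $\rho_D$ with $D\in\cD_1$, together with $\rho_*^1$ if $Z$ is
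of complete type.

\begin{lemma}\label{lem:cone}
We have $v\in\cC$. If $Z$ is of affine type or $g=0$, then $v$ lies in the
relative interior of $\cC$. If $Z$ is of affine type, then $\cD_Z=\cD_1$.
\end{lemma}

\begin{proof}
Both $v$ and $\cC$ are rational and lie in the finite-dimensional space where
$h_y=0$ for $y\notin Y_1$. Let $u$ be a rational linear form on this space with
$u\ge0$ on $\cC$. After scaling,
$u(\nu)=\sum_{y\in Y_1}m_yh_y(\nu)+\nu(f')$ with integers $m_y$ and a Laurent
monomial $f'$ in the $f_i$. Suppose that we find $f\in K^{(B)}\cap\cO_{X,Z}$
such that $u(\nu)=\nu(f)$ for $\nu=v$ and for all $\nu\in\cC$. Then $u(v)\ge0$.
If $u(v)=0$, then $f$ is a unit of $\cO_{X,Z}$, so $u$ vanishes on $\cC$. If
such an $f$ exists for every $u$, then $v$ is in the relative interior of $\cC$.

Let $Z$ be of affine type. Then $\cO(C\setminus\{y_\infty\})\subset\cO_{X,Z}$,
so $h_{y_\infty}(v)=0$. Take $f=\phi f'$, where $\phi$ is regular outside
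$y_\infty$ and has order $m_y$ at each $y\in Y_1\setminus\{y_\infty\}$. For the
last claim, let $y\notin Y_1$. Some function on $C\setminus\{y_\infty\}$
vanishes at $y$ and at no point of $Y_1\setminus\{y_\infty\}$. It has $v$-value
zero, so it is a unit at $Z$, and $D_y\notin\cD_Z$.

Let $Z$ be of complete type. Then $u(\rho_*^1)=-\sum m_y\ge0$. Take $f=\phi f'$,
where $\phi$ has order $m_y$ at each $y\in Y_1$ and no poles outside $Y_1$. Such
a $\phi$ exists if $g=0$. For arbitrary $g$, it exists by Riemann--Roch after
scaling $u$, provided that $u(\rho_*^1)>0$. We can achieve this last condition by
adding to $u$ an arbitrarily small positive multiple of $\nu\mapsto\nu(f'')$,
where $f''\in R^{(B)}$ vanishes on some $D_y$ with $y\notin Y_1$. Hence
$u(v)\ge0$ in all cases.
\end{proof}

\subsection{Frames}
The number of generators of $\cC$ is not bounded in terms of $n$. The following
variant of Carath\'eodory's theorem removes this difficulty.

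\begin{proposition}\label{prop:frame}
There are a non-empty finite set $Y\subset C$ and elements
$\rho_1,\dots,\rho_k\in\cN$, with $|Y|$ and $k$ at most $2r(r+2)+6$, such that
$v$ is a combination of the $\rho_i$ with positive coefficients and one of the
following holds.

{\rm (A)} $Y=\{y_0\}$, and each $\rho_i$ equals $\rho_D$ for some $D\in\cD_Z$
which is horizontal or lies over $y_0$.

{\rm (B)} $Z$ is of complete type, and $\rho_k=\rho_*$ is as in \eqref{eq:star}.
The other $\rho_i$ come from divisors in $\cD_Z$ which are horizontal or lie
over $Y$, and at least one lies over each point of $Y$.

If $(X,\Delta)$ is klt, we can also achieve the following.

{\rm ($*$)} If $f\in K^{(B)}\otimes\R$ has order zero along all these divisors,
including the $D_y$ occurring in $\rho_*$, then it has order zero along all
$D\in\cD_Z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cone} we can write
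$v=\sum_{D\in\cD_1}x_D\rho_D+\mu\rho_*^1$ with non-negative coefficients, where
$\mu=0$ for affine type. In the klt case, Lemmas~\ref{lem:platonic}
and~\ref{lem:cone} allow us to give every generator of $\cC$ a positive
coefficient. Fix $\mu$, and let $\cP\subseteq\R_{\ge0}^{\cD_1}$ be the
polyhedron of all solutions $x$. It is defined by $r$ equations coming from the
$f_i$ and by
\[
\sum_{D\text{ over }y}l_Dx_D=\mu+h_y(v)\qquad(y\in Y_1).
\]
Let $q$ be the number of $y\in Y_1$ for which the right side is positive. The
support of any $x\in\cP$ contains a divisor over each of these $q$ points, and
none over the other points. Hence the $\rho_D$ with $D\in\supp x$ span a space
of dimension between $q$ and $q+r$. In particular, $|\supp x|\le q+r$ at a
vertex of $\cP$, and $|\supp x|\le q+r+1$ on an edge.

Let $\cD_2$ be the largest support occurring in $\cP$, and let $x^0$ be a vertex.
By adding at most $r$ divisors $D\in\cD_2$ to $\supp x^0$, we obtain a set with
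the same span as $\cD_2$. For each added $D$, some edge at $x^0$ has $x_D>0$ in
its interior. Average $x^0$ with interior points of these edges. This gives
$x\in\cP$ whose support has the same span as $\cD_2$ and satisfies
\[
e:=|\supp x|-q\le r+r(r+1).
\]

If $\mu=0$, then $q\le1$, and $\supp x$ gives case (A) with $k\le e+1$. If
$\mu>0$, then $q=|Y_1|$. Let $Y$ consist of $y_0$ and all points over which
$\supp x$ contains either two divisors or a divisor of multiplicity greater than
one. By Lemma~\ref{lem:platonic}, $|Y|\le1+e+4$. Over each $y\in Y_1\setminus Y$
the support contains a single divisor $D_y$, and $x_{D_y}=\mu$. We absorb these
terms into $\mu\rho_*$. This gives case (B) with $k=e+|Y|+1$.

In the klt case $\cD_2=\cD_1$, and $\mu>0$ if $Z$ is of complete type. Together
with the last claim of Lemma~\ref{lem:cone}, this proves ($*$).
\end{proof}

We call these data a \emph{frame}. It defines a linear map
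$\pi:\R^k\to\cN$, $p\mapsto\sum p_i\rho_i$, by which we regard linear forms on
$\cN$ as forms on $\R^k$. Put $\cW:=\bigcup_{y\in Y}\cW_y$ and
\[
H:=\{p\in\R^k\mid\pi(p)\text{ is integral}\}.
\]
This is a closed subgroup containing $\Z^k$. The forms $\kappa$, $h_y$ and
$\Sigma\in\cW$ take integer values on $H$.

\begin{lemma}\label{lem:lower}
Let $p\in H\cap\R^k_{>0}$. If $\pi(p)\in\cE$ and $\Sigma(p)\le0$ for all
$\Sigma\in\cW$, then $\psi(p)\ge\mld_Z(X,\Delta)$.
\end{lemma}

\begin{proof}
We have $\pi(p)\in\cE_y$ for some $y\in Y$. So $\pi(p)\in\cV$ by
Proposition~\ref{prop:walls}. All $\rho_i$ are non-negative on $R^{(B)}$. Hence
$\pi(p)\ge0$ on $R^{(B)}$, and it is positive on the same elements as $v$. By
(\ref{sub:val}), $\pi(p)$ is a positive integral multiple of $\ord_{E'}$ for a
divisor $E'$ with center $Z$. Now use \eqref{eq:A} and $A(E')\ge0$.
\end{proof}

\subsection{Moving a point into $\cE$}
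In case (A), the condition $\pi(p)\in\cE$ in Lemma~\ref{lem:lower} is automatic.
In case (B) it requires all but one of the forms $h_y$ to vanish. Their
coefficients are the multiplicities $l_D$, which are unbounded. If some
multiplicity is large, we can replace these equations by inequalities.

\begin{lemma}\label{lem:move}
In case {\rm (B)}, suppose that a divisor of the frame has multiplicity at least
$7$. Let $p\in H$ satisfy $h_y(p)\ge0$ for all $y\in Y$. Then there is a point
$p'\in p+\Z_{\ge0}^k$ with $\pi(p')\in\cE$ and $\Sigma(p')\le\Sigma(p)$ for all
admissible forms $\Sigma$.
\end{lemma}

\begin{proof}
Choose a divisor $D_y$ of the frame over each $y\in Y$, including the given one.
By Lemma~\ref{lem:platonic}, $g=0$. The other multiplicities $l_y$ contribute at
most $8/7<1/2+2/3$ to the sum in that lemma. Hence either at most two of the
$l_y$ exceed one, or those which do are $(l,2,2)$.

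As long as at least two of the integers $h_y$ are positive, we add
\[
\rho_*+\sum_{y\in Y,\ h_y=0}\rho_{D_y}.
\]
The sum has at most $|Y|-2$ terms. So by \eqref{eq:degree}, this step does not
increase any admissible form. It lowers each positive $h_y$ by one, and it
replaces each $h_y=0$ with $y\in Y$ by $l_y-1$.

After $m\ge\max_yh_y(p)$ steps, $h_y$ vanishes if and only if
$m\equiv h_y(p)\pmod{l_y}$. So the process stops if arbitrarily large $m$
satisfy all but one of these congruences. This is clear if at most two $l_y$
exceed one. For $(l,2,2)$, if the two congruences modulo $2$ agree, we solve
them. If they differ, we solve the congruence modulo $l$, and one of the other
two holds automatically.
\end{proof}

\section{Concluding the proofs}\label{sec:proofs}

\subsection{Reduction to the affine case}\label{sub:reduction}
Let $(X,\Delta)$ and $x$ be as in Theorem~\ref{thm:acc}, and put
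$Z:=\overline{Gx}$. If $Z=X$, then $x$ is a smooth point outside $\Delta$, and
there is nothing to prove. Otherwise, by homogeneity, \eqref{eq:generic} holds
at $x$, and the Cartier index at $x$ equals that at the generic point of $Z$.
Since $\dim Z$ takes finitely many values, it suffices to prove both theorems
for $\mld_Z$.

By the local structure theorem \cite{BLV86}, \cite[Section 4]{Tim11}, there are
a parabolic subgroup $P=P_uL\supseteq B$ and a $P$-stable affine open set
meeting $Z$ which is isomorphic to $P_u\times X'$, for a closed $L$-stable
subvariety $X'$. The $L$-variety $X'$ is normal and affine, and it has the same
complexity as $X$. Both $\Delta$ and $Z$ are pulled back from $X'$, so we may
pass to $X'$. If the complexity is zero, we multiply $X'$, $\Delta$ and $Z$ by
$\A^1$ with the trivial action. These operations preserve $\mld_Z$, the Cartier
index, and the lc and klt properties. After increasing $n$ by one, we are in the
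setting of Sections~\ref{sec:review}--\ref{sec:frames}, in dimension at most $n$.

\subsection{Closed subgroups}
We need the following standard form of the compactness behind \cite{Law91}.

\begin{lemma}\label{lem:groups}
Let $H_j\subseteq\R^k$ be closed subgroups containing $\Z^k$. After passing to a
subsequence, there is a closed subgroup $H_\infty$ containing all $H_j$ such
that every point of $H_\infty$ is the limit of a sequence $q_j\in H_j$.
\end{lemma}

\begin{proof}
Let $L_j\subseteq\Z^k$ be the annihilator of $H_j/\Z^k$. By a diagonal argument,
we may assume that the indicator functions of the $L_j$ converge pointwise. The
limit is the indicator function of a subgroup $L_\infty$. As $L_\infty$ is
finitely generated, we may assume that it lies in all $L_j$. Let $H_\infty$ be
its annihilator. The indicator functions are the Fourier transforms of the Haar
probability measures of $H_j/\Z^k$ and $H_\infty/\Z^k$. So these measures
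converge weakly. Hence an open set meeting $H_\infty$ meets $H_j$ for all large
$j$.
\end{proof}

\subsection{Comparing the members of a sequence}
Consider a sequence of triples $(X_j,\Delta_j,Z_j)$ as at the end of
(\ref{sub:reduction}), with coefficients in $I$. Put
$m_j:=\mld_{Z_j}(X_j,\Delta_j)$. Choose a frame for each triple, and mark its
data with the index $j$. Let $p^{(j)}\in H_j$ be the positive coefficient vector
of the minimizing valuation. Thus $\psi_j(p^{(j)})=m_j$.

Let $I^+$ be the additive monoid generated by $I\cup\{1\}$. It satisfies the DCC.

\begin{proposition}\label{prop:compare}
After passing to a subsequence, the following holds. The numbers $k$ and $|Y|$
and the case {\rm (A)} or {\rm (B)} do not depend on $j$. The conclusion of
Lemma~\ref{lem:groups} holds. One has $\psi_1\ge\psi_2\ge\cdots$
coefficientwise. Finally, there is an open neighborhood
$\Omega\subseteq\R^k_{>0}$ of $p^{(1)}$ such that
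\[
\psi_j(p)\ge m_j\qquad\text{for all $j$ and all }p\in H_j\cap\Omega .
\]
\end{proposition}

\begin{proof}
Divide case (B) into (B1), where all multiplicities in the frame are at most
$6$, and the remaining case (B2). We may assume that $k$, $|Y|$, $|\cW|$ and the
case are constant, and that Lemma~\ref{lem:groups} applies. Number the elements
of $Y$ and of $\cW$. This gives finitely many sequences of linear forms
$\psi_j$, $\Sigma_j$ and $-h_{y,j}$ on $\R^k$.

By Proposition~\ref{prop:walls} and \eqref{eq:degree}, the coefficients of
$\Sigma_j$ and $-h_{y,j}$ are integers at most $2$. By
Proposition~\ref{prop:omega} and \eqref{eq:degree}, the coefficients of $\psi_j$
lie in $n-I^+$. So all coefficients lie in sets with the ascending chain
condition. After passing to a subsequence, all these forms are coefficientwise
non-increasing in $j$. In case (B1) we may also assume that the $h_{y,j}$ are
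constant.

Let $\Omega$ be the set of $p\in\R^k_{>0}$ such that
\[
\Sigma_1(p)<1\quad(\Sigma\in\cW),\qquad
|h_{y,1}(p)-h_{y,1}(p^{(1)})|<1\quad(y\in Y).
\]
It contains $p^{(1)}$ by Proposition~\ref{prop:walls}, 1). Let
$p\in H_j\cap\Omega$. Then $\Sigma_j(p)\le\Sigma_1(p)<1$ and
$h_{y,j}(p)\ge h_{y,1}(p)>-1$. Since $\Sigma_j(p)$ and $h_{y,j}(p)$ are integers,
we get $\Sigma_j(p)\le0$ and $h_{y,j}(p)\ge0$.

In case (A), Lemma~\ref{lem:lower} applies to $p$. In case (B1) we have
$h_{y,j}(p)=h_{y,1}(p^{(1)})$, again by integrality. At most one of these numbers
is non-zero, so Lemma~\ref{lem:lower} applies to $p$. In case (B2) it applies to
the point $p'$ of Lemma~\ref{lem:move}, and $\psi_j(p)\ge\psi_j(p')\ge m_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:acc}}
Suppose that $m_1<m_2<\cdots$, and apply Proposition~\ref{prop:compare}. Since
$p^{(1)}\in H_1\subseteq H_\infty$, there are $q_j\in H_j$ converging to
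$p^{(1)}$. For large $j$ we obtain
\[
m_2\le m_j\le\psi_j(q_j)\le\psi_1(q_j).
\]
The right side converges to $m_1$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:index}}
Suppose that all pairs are klt, all $m_j$ equal $a$, and the Cartier indices
tend to infinity. Choose frames with property ($*$), and apply
Proposition~\ref{prop:compare}.

Let $p\in H_\infty\cap\Omega$, and let $q_j\in H_j$ converge to $p$. For fixed
$i$ and large $j$ we have $a\le\psi_j(q_j)\le\psi_i(q_j)$. Hence
$\psi_i(p)\ge a$. For $p=p^{(1)}$ this gives
$\psi_i(p^{(1)})\ge\psi_1(p^{(1)})$. As $p^{(1)}$ has positive coordinates, all
$\psi_i$ are equal to a single form $\psi$ on $\R^k$. Moreover, the restriction
of $\psi$ to $H_\infty$ has a local minimum at $p^{(1)}$. So $\psi$ vanishes on
the identity component $H_\infty^\circ$. The group
$H_\infty/(H_\infty^\circ+\Z^k)$ is finite, and $\psi$ has rational coefficients.
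Therefore $N\psi(H_\infty)\subseteq\Z$ for some integer $N>0$.

Now fix $j$ and drop it from the notation. The form
$p\mapsto N\pi(p)(f_\Delta)$ equals $N\kappa-N\psi$, so it takes integer values
on $H$. By definition, $H$ is the annihilator of the subgroup
$\{(\rho_1(f),\dots,\rho_k(f))\mid f\in K^{(B)}\}$ of $\Z^k$. By duality there is
an $f\in K^{(B)}$ with
\[
\rho_i(f)=N\rho_i(f_\Delta)\qquad(1\le i\le k).
\]
In case (A), property ($*$) shows that $N(K_X+\Delta)=\divv f$ near the generic
point of $Z$.

In case (B) we have $C=\PP^1$ by Lemma~\ref{lem:platonic}. By \eqref{eq:degree},
the sum $s:=\sum_{y\notin Y}d_\psi(D_y)$ does not depend on $j$. Each summand
lies in $I^+\cap(s-I^+)$. This set satisfies both chain conditions, so it is
finite. After enlarging $N$ independently of $j$, all numbers
$N\ord_{D_y}f_\Delta$ are therefore integers. The divisor
\begin{equation}\label{eq:degzero}
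\sum_{y\notin Y}\big(N\ord_{D_y}f_\Delta-\ord_{D_y}f\big)\cdot y
\end{equation}
has degree $N\rho_*(f_\Delta)-\rho_*(f)=0$. So it is the divisor of some
$\phi\in\C(\PP^1)$. By ($*$), $N(K_X+\Delta)=\divv(\phi f)$ near the generic
point of $Z$.

In both cases all Cartier indices divide $N$. This is a contradiction. \qed

\subsection{The role of the klt hypothesis}\label{sub:counter}
Let $X'$ be the affine cone over an elliptic curve of degree $m$. Let $\Z/m$ act
on $X'\times\A^1$ by a lift of a translation of order $m$ and by a primitive
root of unity. Nakamura and Shibata \cite{NS26} show that the quotient is an lc
threefold with minimal log discrepancy $1$ and Cartier index $m$ at the origin.
The scalings of the two factors descend to a torus action of complexity one. So
Theorem~\ref{thm:index} fails for lc pairs. In this example $C$ is elliptic, and
the divisor \eqref{eq:degzero} need not be principal.

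\section{Examples}\label{sec:examples}

\subsection{Matrices}
Let $\GL_2\times\GL_2$ act on the space of $2\times2$ matrices, and let
$Z=\{0\}$. This variety is spherical, so we are in case (A) after multiplying by
$\A^1$. The $B$-divisors through $Z$ are defined by the determinant and by a
corner entry $u$. In the coordinates $p_1=\nu(\det)$ and $p_2=\nu(u)$ we have
$\psi=p_1+2p_2$. The elementary tail $\det/u^2$ gives the wall
$\Sigma=2p_2-p_1$. The positive lattice point $(1,1)$ has $\psi=3$, but it is
not an invariant valuation. The minimal log discrepancy $4$ is attained at
$(2,1)$. This also shows that the bound $2$ in Proposition~\ref{prop:walls} is
sharp.

\subsection{Binary cubics}
The action of $\GL_2$ on binary cubic forms has an open orbit and complexity
one. The algebra $R^U$ has generators $u_1,\dots,u_4$ of degrees $1,\dots,4$,
where $u_4$ is the discriminant. They satisfy Cayley's relation
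$u_3^2+4u_2^3=u_1^2u_4$. Its three terms give a set $Y\subset\PP^1$ of three
points. The divisors of $u_1,u_2,u_3$ are vertical and not $G$-stable. For
$Z=\{0\}$, use the frame given by the four $u_i$ and $\rho_*$, and call the last
coordinate $\mu$. Then
\[
\psi=p_1+p_2+p_3+p_4-\mu,\qquad \Sigma_\alpha=p_1+p_2+p_3-\mu .
\]
The blow-up of the origin is the point $(1,2,3,4;6)$, where $\psi=4$ and
$\Sigma_\alpha=0$.

\subsection{A series of threefolds}
For $m\ge2$ prime to $3$, the hypersurface $u_1u_2=u_3^3+u_4^m$ carries a torus
action of complexity one. In the frame given by the $u_i$ and $\rho_*$, we have
$\psi=p_1+p_2+p_3+p_4-\mu$. The three forms $h_y$ are
\[
p_1+p_2-\mu,\qquad 3p_3-\mu,\qquad mp_4-\mu .
\]
At $p=(1,1,1,1;2)$ they take the values $(0,1,m-2)$. For $m=2$ this point is a
valuation, and it computes the minimal log discrepancy $2$. For larger $m$ it
does not lie in $\cE$. One step of the process in Lemma~\ref{lem:move} moves it
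to $(2,1,1,1;3)$, where the values are $(0,0,m-3)$. This is a valuation, and it
still has $\psi=2$.

\end{document}
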